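\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\proof{\noindent{\bf Proof.}\ }
\def\ep{\hfill$\Box$\medskip}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\re{{\mathbb R}}
\def\DD{{\mathbb D}}
\def\var{{\rm Var\,}}
\def\law{{\cal L}}
\def\KK{{\cal K}}
\def\GG{{\cal G}}
\def\CC{{\cal C}}
\def\HH{{\cal H}}
\def\dtv{d_{TV}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\bP{{\bf P}}
\def\bQ{{\bf Q}}
\def\bR{{\bf R}}
\def\bone{{\bf 1}}

\title{Coupling a branching process to a general epidemic:\\
the $N^{2/3}$ threshold and its exact profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an epidemic with general life histories in a population of size~$N$, the
classical coupling to a branching process lasts for $o(\sqrt N)$ infections.
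The longer range $o(N^{2/3})$ is known for certain Markovian models, whose
likelihoods can be written down. We prove that $N^{2/3}$ is the exact threshold
for the epidemic curve of the general model, under a smoothness condition on the
ages at which events occur. This holds even when the transmission trees separate
after order~$\sqrt N$ infections. We also determine the limiting failure
probability of the best possible coupling, uniformly in the number of infections,
and the limit law of the likelihood ratio at the threshold. The constant involved
is obtained from a Wiener--Hopf operator.
\end{abstract}

\section{Introduction}

While only a small part of a large population has been infected, infectives
scarcely compete for susceptibles, and they reproduce almost as in a branching
process. This observation goes back to Whittle~(1955), Kendall~(1956) and
Bartlett~(1956). It underlies the stochastic threshold theorems, and also the
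practice of fitting branching models to early outbreak data. In its strongest
form, it asserts that the two processes can be constructed together so as to have
identical paths. The question is then how many infections~$M$ such a
construction can accommodate in a population of size~$N$.

Ball and Donnelly~(1995) treated epidemics with arbitrary life histories. Their
coupling ends when some individual is first contacted twice, and so requires
$M=o(\sqrt N)$. Barbour and Utev~(2004) discovered that $M=o(N^{2/3})$ is possible
for the Reed--Frost process. Barbour~(2007), our point of departure, obtained the
same range for a Markovian model of parasitic infection. Barbour, Hamza, Kaspi
and Klebaner~(2015) reached every exponent below~$2/3$ for a class of finite
dimensional Markov population processes, and showed by example that larger
exponents cannot be expected. The same scale governs the Fisher information
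about~$N$ in the Markovian SIR epidemic (Baek {\it et al.}, 2020).

All of these improvements rest on an explicit likelihood. If contacts are
conditionally Poisson, one can still obtain an upper bound in this way, by adding
the infectivities to the state. For general life histories, the method fails.
The likelihood of the epidemic curve is a sum over unobserved transmission trees,
and the laws of the trees themselves can be asymptotically singular as soon as
$M\gg\sqrt N$. For the general model, coupling in the manner of Ball and Donnelly
has remained the standard tool; see, for instance, Barbour and Reinert~(2013).

Here we answer the question for the general supercritical model, under a
smoothness condition on the ages at which events occur. Some such condition is
needed. We show that the total variation distance between the two epidemic
curves, followed until the $M$-th infection, is
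\[
  (1-q)\Bigl\{2\Phi\Bigl(\kappa\sqrt{J/12}\;\frac{M^{3/2}}N\Bigr)-1\Bigr\}+o(1),
\]
uniformly in~$M$. Here $q$ is the extinction probability, $\Phi$ is the standard
normal distribution function, and $\kappa$ and~$J$ are positive constants that
we identify. The main step is to show that, once the tree is forgotten, the loss
of susceptibles cannot be told apart from a small, smooth change in the law of
the life histories, whose likelihood ratio can be read off from the curve.

\section{The general epidemic model}\label{model}

We use the model of Ball and Donnelly~(1995), allowing also for a return to
susceptibility. Let $\DD:=\{0,\ldots,d\}$, $d\ge0$, be a set of marks. For
$z=(t,j)\in\re\times\DD$, write $t(z):=t$ and $z+s:=(t+s,j)$, and let $dz$ denote
the product of Lebesgue and counting measures. Each infection carries an
independent copy of a life history $(\xi,\ell)$, where $\xi$ is a finite point
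process on $(0,\infty)\times\DD$ and $0<\ell\le\infty$. A point $(a,0)$ of~$\xi$ is
a contact, made at time~$a$ after infection. Points with other marks are further
events that we choose to record, such as onset of symptoms or removal. The
individual becomes susceptible again at time~$\ell$ after infection.

One of the $N$ individuals is infected at time~$0$. Each contact is with an
individual chosen uniformly from all~$N$, and causes an infection if that
individual is susceptible. The {\em record\/} $Z^N$ consists of a point $(s,0)$
for each infection time~$s$, together with the times and marks of the other
recorded events. It does not show who infected whom, or which events belong to
the same individual. For an SIR epidemic with removals recorded, it is equivalent
to the path of the numbers susceptible, infective and removed. If every contact
causes an infection, we obtain a general (Crump--Mode--Jagers) branching process,
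with record~$Z$. We write $Z^N_M$ and $Z_M$ for the records up to and including
the $M$-th infection, or for the whole records if there are fewer infections.

The following conditions are assumed throughout.
\begin{description}
\item[(C1)] $\ex|\xi|<\infty$, and the mean number of contacts $R_0$ exceeds~$1$.
\item[(C2)] For some $\Gamma\ge1$ and all $r\ge1$, the $r$-th factorial moment
measure of~$\xi$ has a density $\rho_r\le(\Gamma r)^{\Gamma r}$.
\item[(C3)] There are $c_0,h>0$ such that, for each $j\in\DD$, we have
$\law(\xi)\ge c_0\law(\zeta_j+\delta_{(V_j,j)})$, where $V_j$ is uniform on some
interval $(a_j,a_j+3h)$ and is independent of the point process~$\zeta_j$.
\end{description}
Condition (C3) says that, with positive probability, an event of mark~$j$ can be
moved a little without disturbing the others. The conditions hold for the usual
supercritical SIR, SEIR, SIS and SIRS models with constant infectivity. The
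periods can have arbitrary distributions (with $R_0<\infty$) if $d=0$; if their
end points are recorded, it is enough that they are independent, with bounded,
piecewise continuous densities. No Poisson structure is required, however. Any
bounded number of contacts with mean above~$1$, made at independent ages with a
bounded continuous density, is allowed, even if that number is constant.

Write $m:=\rho_1$, $m_0(a):=m(a,0)$ and $\chi(z,z'):=\rho_2(z,z')-m(z)m(z')$, all
taken to be zero at negative ages. Define $\a>0$, $\beta$ and~$\kappa$ by
\[
  \int_0^\infty e^{-\a a}m_0(a)\,da=1,\qquad
  \beta:=\int_0^\infty ae^{-\a a}m_0(a)\,da,\qquad \kappa:=1-\ex e^{-\a\ell};
\]
thus $\kappa=1$ if immunity is permanent. In the branching process, let $q$ be the
extinction probability, $B(t)$ the number of births (infections) in $[0,t]$, and
$H(t)$ the number of these individuals who have not yet become susceptible again.

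We need some standard facts. The renewal function $U(t):=\ex B(t)$ satisfies
$U(dt)=\delta_0(dt)+u(t)\,dt$. Since $m_0$ is bounded, the renewal density theorem
(Feller 1971, Section~XI.3) shows that $e^{-\a t}u(t)$ is bounded, and that
\begin{equation}\label{renewal}
  e^{-\a t}u(t)\to\frac1\beta,\qquad e^{-\a t}U(t)\to\frac1{\a\beta},\qquad
  e^{-\a t}\ex H(t-)\to\frac\kappa{\a\beta}.
\end{equation}
By (C2), $\sum_{(a,0)\in\xi}e^{-\a a}$ has finite variance. Since
$\int e^{-2\a a}m_0(a)\,da<1$, conditioning on the first life history and using
induction on generations gives
\begin{equation}\label{second}
  \ex B(t)^2\le Ce^{2\a t}.
\end{equation}
The {\em coming generation\/} at time~$t$ consists of those born after~$t$ to
parents born by time~$t$. Let $W_t$ be the sum of $e^{-\a s}$ over their birth
times~$s$. Then (Nerman 1981) $W_t\to W$ a.s., $W>0$ a.s.\ on non-extinction, and
$e^{-\a t}B(t)\to W/(\a\beta)$ in probability. Finally, suppose that each birth is
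independently cancelled, or each individual independently made childless, with
probability at most~$\e$. The expected reduction in $B(t)$, descendants included,
is then at most
\begin{equation}\label{prune}
  \e\int_{[0,t]}U(t-s)\,U(ds)\le C\e(1+t)e^{\a t}.
\end{equation}

To define~$J$, we introduce an operator on $L^2((-\infty,0]\times\DD)$, whose
elements are extended by zero to positive times. For $z=(t,j)$ and $z'=(t',j')$,
set
\begin{align*}
 (\KK\phi)(z)&:=\phi(z)\int_0^\infty e^{-\a a}m(a,j)\,da+\int k(z,z')\phi(z')\,dz',\\
 k(z,z')&:=e^{-\a(t+t')/2}\int_\re e^{\a y}\chi(z-y,z'-y)\,dy .
\end{align*}
The kernel depends on the times only through $t-t'$, and
$|k(z,z')|\le Ce^{-\a|t-t'|/2}$. Thus $\KK$ is a bounded, self-adjoint
Wiener--Hopf operator. Its quadratic form is
\begin{equation}\label{form}
  \langle\phi,\KK\phi\rangle=\int_\re\var\Bigl\{\sum_{(a,j)\in\xi}
     e^{-\a a/2}\phi(y+a,j)\Bigr\}\,dy .
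\end{equation}
Our constant is
\begin{equation}\label{J}
  J:=3\a\,\langle\phi_0,\KK^{-1}\phi_0\rangle,\qquad\mbox{where}\quad
  \phi_0(t,j):=e^{3\a t/2}\bone\{j=0\}.
\end{equation}

\begin{lemma}\label{operator}
The operator $\KK$ has a bounded inverse, and $0<J<\infty$. For some
$\gamma\in(\a,1.1\a]$, both $\KK$ and $\KK^{-1}$ are also bounded in the norm
$\|\phi\|_\gamma:=\|e^{-(\gamma-\a)t}\phi\|_2$. If $d=0$, then
\begin{equation}\label{szego}
  J=\exp\Bigl\{-\frac1\pi\int_\re\frac{6\a\log v(\omega)}{9\a^2+4\omega^2}\,d\omega\Bigr\},
  \qquad v(\omega):=\var\sum_{(a,0)\in\xi}e^{-(\a/2+i\omega)a},
\end{equation}
where $\var X:=\ex|X-\ex X|^2$.
\end{lemma}

\proof
Let $\hat\phi_j(\zeta):=\int e^{\zeta t}\phi(t,j)\,dt$. By Plancherel's theorem,
(\ref{form}) equals
\[
 \frac1{2\pi}\int_\re\var\Bigl\{\sum_{(a,j)\in\xi}e^{-(\a/2+i\omega)a}
      \hat\phi_j(i\omega)\Bigr\}\,d\omega .
\]
By (C3), and because $\var X\ge\var|X|$, the integrand is at least
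$c_0|\hat\phi_j(i\omega)|^2\var e^{-\a V_j/2}$ for each~$j$. Hence
$\langle\phi,\KK\phi\rangle\ge c\|\phi\|_2^2$, which gives the first assertion.

The second follows by the Combes--Thomas argument. Conjugating $\KK$ by the weight
multiplies $k(z,z')$ by $e^{-(\gamma-\a)(t-t')}$. The resulting change in the
operator has norm tending to zero as $\gamma\downarrow\a$, and so eventually
preserves invertibility.

The last part is the classical Szeg\H o extremal argument (Hoffman 1962). Since
$v$ is bounded away from $0$ and~$\infty$, there is an outer function $O$ on the
right half plane with $|O(i\omega)|^2=v(\omega)$, and both $O$ and $1/O$ are
bounded. As $\phi$ varies, $F:=O\hat\phi_0$ ranges over the Hardy space $H^2$, and
$\|F\|^2=\langle\phi,\KK\phi\rangle$; here $\hat\phi_0$ is the transform of
$\phi(\cdot,0)$. Therefore
\[
  J=\sup_\phi\frac{3\a\langle\phi_0,\phi\rangle^2}{\langle\phi,\KK\phi\rangle}
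   =|O(3\a/2)|^{-2}\sup_F\frac{3\a|F(3\a/2)|^2}{\|F\|^2}=|O(3\a/2)|^{-2},
\]
and Poisson's formula for $\log|O|$ gives~(\ref{szego}).
\ep

For example, take the Markovian SIR epidemic with contact rate~$R_0$ and removal
rate~$1$, and record only infections. Then $\a=R_0-1$, and
\[
 v(\omega)=\frac{4\omega^2+R_0^2+6R_0+1}{4\omega^2+(R_0+1)^2},\qquad
 J=\biggl(\frac{4R_0-2}{3(R_0-1)+\sqrt{R_0^2+6R_0+1}}\biggr)^2 .
\]
If instead each infective makes exactly two contacts, at independent standard
exponential ages, then $\a=1$, $v(\omega)=(4\omega^2+1)/(4\omega^2+9)$ and $J=9/4$.

The total variation result is Theorem~\ref{main}. Its proof occupies the rest of
the paper, and also yields the limit of the likelihood ratio
(Theorem~\ref{local}).

\section{Total variation approximation}\label{TV}

Write
\[
  \sigma^2(M,N):=\frac{J\kappa^2M^3}{3N^2}.
\]

\begin{theorem}\label{main}
Under (C1)--(C3),
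\[
 \lim_{N\to\infty}\ \sup_{M\ge1}\Bigl|\dtv(\law(Z^N_M),\law(Z_M))
    -(1-q)\{2\Phi(\sigma(M,N)/2)-1\}\Bigr|=0 .
\]
In particular, the records can be coupled so as to agree until the $M_N$-th
infection, with probability tending to~$1$, if and only if $M_N=o(N^{2/3})$.
\end{theorem}

Two examples, both with $d=0$ and $\ell=\infty$, show what is involved. Suppose
first that there are exactly two contacts, at independent ages uniform on $(1,2)$.
The first failed contact occurs after order $\sqrt N$ infections. One time unit
later, by when the number of infections has grown by at most a bounded factor,
the transmission tree contains an individual of age at least~$2$ with fewer than
two children. This is impossible in the branching process. Hence no coupling of
the trees can go beyond order~$\sqrt N$, although the theorem applies.

Suppose next that the two contacts are at ages $V$ and $V+1$, with $V$ uniform on
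$(1,2)$. Births in the branching process then come in pairs exactly one unit apart,
and the first failure is visible, with high probability, in the record itself.
Thus (C2) and (C3) cannot simply be omitted.

The proof has three steps. We first replace the loss of susceptibles by an
independent thinning of the contacts. We then replace the thinning by a smooth
change of measure, which is the main step. Finally, we find the limit of the
likelihood ratio for that change of measure. By monotonicity in~$M$, it will be
enough to consider sequences $M=M_N$ such that
\[
  \kappa M^{3/2}/N\to x\in(0,\infty),
\]
and we assume this from now on.

Let $a_N:=(12\a)^{-1}\log N$. By (C1), we can choose $n=n_N\le N^{1/3}\log N$ so that
\begin{equation}\label{n}
  nN^{-1/3}\to\infty\qquad\mbox{and}\qquad nN^{-1/3}\int_{t(z)>a_N}m(z)\,dz\to0 .
\end{equation}
Put $t_0:=\a^{-1}\log n$. Let $\GG$ be generated by the life histories of those
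born by time~$t_0$, and let $(s_i,\,i\in\CC)$ be the birth times in the coming
generation at~$t_0$. For $K>1$, let $G\in\GG$ be the event that
\begin{description}
\item[(i)] $B(t_0)+|\CC|\le Kn$ and $W_{t_0}\ge1/K$;
\item[(ii)] $|\a\beta B(t_0)/(nW_{t_0})-1|\le\e_N'$;
\item[(iii)] the life histories in $\GG$ contain, in all, at most $\e'_NN^{1/3}$
points at ages greater than~$a_N$.
\end{description}
If $\e'_N\to0$ slowly enough, then Nerman's results, Markov's inequality
and~(\ref{n}) give
\begin{equation}\label{G}
  \pr[\CC=\emptyset]\to q,\qquad \lim_{K\to\infty}\liminf_{N\to\infty}\pr[G]=1-q .
\end{equation}
By (i), at least $n/(2K)$ of the $s_i$ are at most $t_0+\a^{-1}\log(2K^2)$, since
the remainder contribute at most $1/(2K)$ to~$W_{t_0}$. We call these members
of~$\CC$ {\em early}. Define
\[
  t_1:=t_0+C_1,\qquad T:=t_0+\a^{-1}\log^+\{M/B(t_0)\},
\]
where $C_1$ is a sufficiently large constant, depending only on the model and
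on~$K$. Note that $T$ is a function of the record. On~$G$, for large~$N$,
\begin{equation}\label{T}
  e^{\a T}\asymp M,\qquad W_{t_0}e^{\a T}\sim\a\beta M,\qquad
  N^{1/4}\le e^{\a(T-t_0)}\le M^{1/2}.
\end{equation}

In the {\em modified epidemic}, contacts made by those infected by time~$t_1$
always succeed. Any other contact fails with probability $1/N$ times the number
currently not susceptible (or~$1$, if that is smaller). Construct the epidemic and
its modification from the same branching process, using the same uniform variables
to decide failures. Considering separately contacts at ages below and above~$a_N$,
we see that they differ before the $M$-th infection with probability at most
\begin{equation}\label{modified}
  \frac1N\,\ex B(t_1+a_N)^2+\frac MN\,U(t_1)\int_{a_N}^\infty m_0(a)\,da\ \to\ 0,
\end{equation}
by (\ref{second}) and~(\ref{n}).

Until the proof of Theorem~\ref{local}, we argue conditionally on~$\GG$, on the
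event~$G$. All estimates and limits are uniform on~$G$. Constants $c,C$ may depend
on the model, $K$ and~$x$. We let $\bP$ and $\bP^N$ denote the conditional laws of
the records on $[0,T]$ of the branching process and of the modified epidemic.

Define $p(t):=N^{-1}\ex\{H(t-)\mid\GG\}$. Apply (\ref{renewal}) and (\ref{second})
to the independent families founded by the members of~$\CC$, using the early
members for the lower bound. For $t_1\le t\le T$, this gives
\begin{equation}\label{p}
  ce^{\a t}\le Np(t)\le Ce^{\a t},\qquad \var\{B(t)\mid\GG\}\le Ce^{2\a t}/n .
\end{equation}
It also gives $\ex\{B(t)\mid\GG\}\sim W_{t_0}e^{\a t}/(\a\beta)$ as
$t-t_0\to\infty$, and likewise for $H$, with an extra factor~$\kappa$. Hence,
by~(\ref{T}), for each fixed $t\le0$,
\begin{equation}\label{lln}
  M^{-1}B(T+t)\to e^{\a t}\ \mbox{ in probability},\qquad M^{1/2}p(T+t)\to xe^{\a t}.
\end{equation}

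Let $P_s$ be the law of the configuration $\xi+s$, restricted to times up to~$T$.
For $s>t_1$, let $Q_s$ be obtained from $P_s$ by deleting each point $(t,0)$
independently with probability~$p(t)$; for $s\le t_1$, put $Q_s:=P_s$. Let $\bQ$ be
the law of the record on $[0,T]$ when an individual born at time $s>t_0$ has its
configuration drawn from~$Q_s$.

The first step uses a stopped likelihood ratio, as in Barbour and Utev~(2004) and
Barbour~(2007), here in its Hellinger form (compare Jacod and Shiryaev 2003,
Section~V.4).

\begin{lemma}\label{thinning}
$\dtv(\bP^N,\bQ)\to0$.
\end{lemma}

\proof
Take the contacts up to time $T$ in chronological order, revealing at each whether
it succeeds and, if so, the new life history. The two processes differ only in the
failure probabilities. At the $l$-th contact that is allowed to fail, let these be
$p_l$ in the thinned process and $\tilde p_l$ in the modified epidemic. Put
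\[
 \HH(p,p'):=1-\sqrt{pp'}-\sqrt{(1-p)(1-p')},\qquad \HH_l:=\HH(p_l,\tilde p_l).
\]
We work under the law of the thinned process, and let $(L_l)$ be the likelihood
ratio martingale. The $\HH_l$ are predictable, so the last index $\tau$ with
$\sum_{l\le\tau}\HH_l\le\e$ is a stopping time. The maximal inequality gives
$\ex\sup_l\sqrt{L_l}\le2$, and so
\[
  \ex\sqrt{L_\tau}=1-\ex\sum_{l\le\tau}\sqrt{L_{l-1}}\,\HH_l\ \ge\ 1-2\e .
\]
By Cauchy--Schwarz, $\ex(1-L_\tau)^+\le2\sqrt\e$. Thus
$\dtv(\bP^N,\bQ)\le2\sqrt\e+\pr[\sum_l\HH_l>\e]$, and it is enough to show that
$\ex\sum_l\HH_l\to0$.

Consider a contact at time~$t$ in the family of $i\in\CC$, and let $B_i$ be the
size of that family at time~$T$, before thinning. Let $p^{(i)}(t)$ be the failure
probability for the modified epidemic, computed with family~$i$ left out. It is
independent of family~$i$. Now $\sqrt{\HH}$ is a metric, $\HH(p,p')\le|p-p'|$, and
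$\HH(p,p')\le(p-p')^2/p$ if $p\le1/2$. Hence
\begin{equation}\label{hell}
  \HH_l\ \le\ 2\{p(t)-p^{(i)}(t)\}^2/p(t)+2B_i/N .
\end{equation}
The count that defines $p^{(i)}(t)$ has variance at most $Ce^{2\a t}/n$,
by~(\ref{second}). By~(\ref{prune}), its mean differs from $Np(t)$ by at most
$Ce^{\a t}\{n^{-1}+MN^{-1}\log N\}$. So, by~(\ref{p}), the first term in
(\ref{hell}) has mean at most $CM/(nN)$, given family~$i$. The expected number of
contacts is at most~$CM$, and $\sum_i\ex B_i^2\le CM^2/n$. Thus
$\ex\sum_l\HH_l\le CM^2/(nN)$, which tends to zero by~(\ref{n}).
\ep

We now define the change of measure. Let $\phi\ne0$ be a bounded measurable
function with bounded support in $(-\infty,0]\times\DD$, and put
$g(z):=e^{-\a t(z)/2}\phi(z)$. For a configuration~$\eta$, set
\[
  F(\eta):=\sum_{z\in\eta}g(z-T),\qquad F^*:=F\,\bone\{|F|\le\log N\},
\]
\[
  \psi_s:=-M^{-1/2}\Bigl\{F^*-\int F^*\,dP_s\Bigr\}.
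\]
Let $R_s:=(1+\psi_s)P_s$ for $s>t_1$, and $R_s:=P_s$ otherwise. Define $\bR$ from
the $R_s$ as $\bQ$ was defined from the~$Q_s$. For large~$N$, both $|\psi_s|$ and
$p(t)$ are at most
\[
  \e_N:=2M^{-1/2}\log N .
\]
Constants that depend on $\phi$ are written~$C_\phi$; rates of convergence may also
depend on~$\phi$. The next two sections are devoted to the following result.

\begin{proposition}\label{key}
With $\gamma$ as in Lemma~\ref{operator}, and with $C$ not depending on~$\phi$,
\[
  \dtv(\bQ,\bR)\ \le\ C\,\|\KK\phi-x\phi_0\|_\gamma+o(1).
\]
\end{proposition}

\section{Smoothing}\label{smoothing}

The finite signed measures on configurations in $[0,T]\times\DD$ form a commutative
Banach algebra under the total variation norm $\|\cdot\|$. The product is
convolution with respect to superposition, and the unit~$1$ is the point mass at
the empty configuration. The use of such algebras, and of smoothness bounds for
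convolution powers, goes back to Le~Cam~(1960); see Roos~(2010) for multinomial
bounds related to Lemma~\ref{multilinear}. Extracting a smooth factor, as in
Lemma~\ref{factor}, is in the spirit of McDonald~(1979).

Let $\iota_z$ be the point mass at the configuration $\{z\}$. Fix $\theta\in[0,1]$,
and let an individual born at time~$s$ have its configuration drawn from
\[
  P_s^\theta:=\theta Q_s+(1-\theta)R_s .
\]
Let $X_z$ be the law of the record generated by a point~$z$, descendants included.
Thus $X_z=1$ if $t(z)>T$, and otherwise $X_z=\iota_z$ if the mark of~$z$ is not~$0$.
For a signed measure $\mu$ on configurations, write
$\mu(X):=\int\prod_{z\in\eta}X_z\,\mu(d\eta)$, all such integrals being taken
setwise. Abbreviating the subscript $(s,0)$ to~$s$, we have
\begin{equation}\label{X}
  X_s=\iota_s\,P_s^\theta(X),\qquad t_0<s\le T .
\end{equation}
Put $Y_z:=X_z-1$. For a function $f$ of $r$ points, write
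\[
  Y[f]:=\int f(z_1,\ldots,z_r)\,Y_{z_1}\cdots Y_{z_r}\,dz_1\cdots dz_r,
\]
and define $X[f]$ similarly. All estimates below are uniform in~$\theta$.

Let $I_k:=(T-kh,T-(k-1)h]$ for $0\le k\le k_1$, where $t_1\in I_{k_1}$. Note that
$I_0$ lies beyond~$T$. Define
\[
  \lambda(t):=Me^{-\gamma(T-t)},\qquad \lambda_k:=\lambda(T-kh).
\]
By (\ref{T}), $\lambda(t)\ge M^{9/20}$ for $t\ge t_0$. Let $\bar X_{kj}$ be the
average of $X_{(t,j)}$ over $t\in I_k\cup I_{k-1}$, and put
\[
  S:=\prod_{k=1}^{k_1}\prod_{j\in\DD}\bar X_{kj}^{\,n_k},\qquad
  n_k:=\lceil c_1\lambda_k\rceil .
\]
The first lemma says that the record contains this many independent, uniformly
placed points twice over, each with its descendants.

\begin{lemma}\label{factor}
There is a $c_1>0$, not depending on $\phi$, such that, for large $N$ and each
$i\in\CC$,
\[
  \prod_{l\in\CC\setminus\{i\}}X_{s_l}=S^2\mu+\mu',\qquad\mbox{with}\quad
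  \|\mu\|\le1,\quad\|\mu'\|\le N^{-2}.
\]
\end{lemma}

\proof
To each pair $(k,j)$ assign a group of $\lfloor cne^{-(\gamma-\a)kh}\rfloor$ early
members of $\CC\setminus\{i\}$. For small~$c$, the groups can be taken disjoint,
and by (\ref{T}) each has at least $N^{1/4}$ members.

Fix $(k,j)$, and put $\tau:=T-(k+1)h-a_j$. Call a descendant of the group a
{\em donor\/} if it belongs to the coming generation at~$\tau$ and is born by time
$\tau+h$. Given the life histories of those born by time~$\tau$, the donors found
independent families. If a donor is born at~$s$, then the range of $s+V_j$ covers
$I_k\cup I_{k-1}$. Hence (C3) and $\e_N\le1/2$ give
\[
  X_s=(c_0/3)\bar X_{kj}\,\mu_1+(1-c_0/3)\mu_2,
\]
for probability measures $\mu_1$ and~$\mu_2$. Toss a coin for each donor, with
heads selecting the first term. If every group has at least $2n_k$ heads, then the
conditional law of the record is $S^2$ times a probability measure. It remains to
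bound the probability that some group has too few heads.

In the unperturbed process, a founder born at time $\tau-y$ has on average
\[
  \int_{[0,y]}U(da)\int_{y-a}^{y-a+h}m_0(b)\,db
\]
donors. By (\ref{renewal}), this is at least $ce^{\a y}$ for all large~$y$, and our
choice of $C_1$ makes $y$ large enough. The $\theta$-process can be constructed so
as to contain a pruned copy of the unperturbed process, in which each individual
is made childless, and each birth is cancelled, with probability~$\e_N$. By
(\ref{prune}) and~(\ref{second}), the number of heads in one pruned family has mean
at least $ce^{\a y}$ and second moment at most $Ce^{2\a y}$. Since the founders are
early, $ne^{\a y}\asymp Me^{-\a kh}$, and the mean for the whole group is at least
$c\lambda_k$.

For independent $\Theta_l\ge0$, the bound $e^{-y}\le1-y+y^2/2$ yields
\[
  \pr\Bigl[\sum\Theta_l\le\tfrac12\sum\ex\Theta_l\Bigr]
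   \le\exp\Bigl\{-\Bigl(\sum\ex\Theta_l\Bigr)^2\Big/\Bigl(8\sum\ex\Theta_l^2\Bigr)\Bigr\}.
\]
So, if $c_1$ is small, each of the $O(\log N)$ groups has too few heads with
probability at most $\exp\{-cN^{1/4}\}$.
\ep

The factor $S$ contains a fixed number of uniform points, so it can directly
conceal only the displacement of a point, and not its removal. However, a point
can be removed from the record by displacing it, one interval at a time, until it
lies beyond~$T$. Since the $n_k$ grow geometrically towards~$T$, the total cost is
of the same order as that of the first displacement. The next lemma makes this
precise. For functions $f$ on $(t_1,T]\times\DD$, define
\[
  [f]:=\sum_{k=1}^{k_1}\sum_{j\in\DD}\lambda_k^{-1/2}\,\|f\bone_{I_k\times\{j\}}\|_2 .
\]

\begin{lemma}\label{multilinear}
Suppose that $|f(z_1,\ldots,z_r)|\le f_1(z_1)\cdots f_r(z_r)$, where the $f_i$
vanish outside $(t_1,T]\times\DD$. Then
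\[
  \|S\,Y[f]\|\ \le\ (C\sqrt r)^r\,[f_1]\cdots[f_r].
\]
\end{lemma}

\proof
Suppose first that $f$ is supported on $\Delta_1\times\cdots\times\Delta_r$, where
$\Delta_i=(I_{k_i}\cup I_{k_i-1})\times\{j_i\}$, and that its integral in each
single variable is zero. Then $Y[f]=X[f]$. Let $b_i:=\lfloor n_{k_i}/r\rfloor$, so
that $S':=\prod_i\bar X_{k_ij_i}^{\,b_i}$ is a factor of~$S$. Take independent
points $V_{il}$, $0\le l\le b_i$, uniform on~$\Delta_i$. Then
\[
  S'X[f]=(2h)^r\,\ex\Bigl\{f(V_{10},\ldots,V_{r0})\prod_{i,l}X_{V_{il}}\Bigr\}.
\]
By exchangeability, $f(V_{10},\ldots,V_{r0})$ can be replaced here by the average
of $f(V_{1l_1},\ldots,V_{rl_r})$ over all $(l_1,\ldots,l_r)$. These random variables
are orthogonal, and $b_i+1\ge n_{k_i}/r$. Hence
\begin{equation}\label{centred}
  \|S\,Y[f]\|\ \le\ \|f\|_2\prod_{i=1}^r(2hr/n_{k_i})^{1/2}.
\end{equation}

Next, for a function $\varphi$ on $I_l$ with average value $\bar\varphi$, define
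\[
  A_{ll}\varphi:=\varphi-\bar\varphi\bone_{I_{l-1}},\qquad
  A_{kl}\varphi:=\bar\varphi(\bone_{I_k}-\bone_{I_{k-1}}),\quad 1\le k<l .
\]
Each $A_{kl}$ has norm at most $\sqrt2$ in $L^2$, and produces a function on
$I_k\cup I_{k-1}$ with integral zero. Moreover
$\sum_{k\le l}A_{kl}\varphi=\varphi-\bar\varphi\bone_{I_0}$, and $Y_z=0$ for
$t(z)\in I_0$. Thus, if $f$ is supported on $\prod_i(I_{l_i}\times\{j_i\})$, then
\[
  Y[f]=\sum Y\Bigl[\Bigl(\bigotimes_{i=1}^rA_{k_il_i}\Bigr)f\Bigr],
\]
the sum being over all choices of indices with $1\le k_i\le l_i$. Applying
(\ref{centred}) and summing the geometric series gives
$\|S\,Y[f]\|\le(C\sqrt r)^r\|f\|_2\prod_i\lambda_{l_i}^{-1/2}$. The general case
follows by adding over products of intervals.
\ep

With $w(s):=M^{-1}e^{\a(T-s)}$, and because $\a<\gamma<2\a$, we have for
$t_1<s\le T$
\begin{equation}\label{weights}
\begin{gathered}
  {}[\bone_{(s,T]}]\le C\lambda(s)^{-1/2},\qquad
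  [M^{-1/2}e^{\a(\cdot-s)}\bone_{(s,T]}]\le Cw(s),\\
  w(s)\le\min\{1/\lambda(s),\,C/n\}.
\end{gathered}
\end{equation}
Say that a finite signed measure $\mu$ on configurations has {\em size\/} at
most~$b$ if, for each $r\ge1$, the $r$-th factorial moment measure of $|\mu|$ has a
density bounded by $b(2\Gamma r)^{2\Gamma r}$.

\begin{lemma}\label{expansion}
Let $t_1<s\le T$. Suppose that $\mu$ is carried by configurations in
$(s,T]\times\DD$, and has total mass zero, size at most~$b$, and first moment
density~$m^\mu$. Then, uniformly in $s$ and~$\mu$,
\[
  \|S\mu(X)\|\le N^{o(1)}b\,\lambda(s)^{-1/2},\qquad
  \|S\{\mu(X)-Y[m^\mu]\}\|\le N^{o(1)}b\,\lambda(s)^{-1}.
\]
\end{lemma}

\proof
We have $\mu(X)=\int\{\prod_{z\in\eta}(1+Y_z)-1\}\,\mu(d\eta)$. Let
$r_0:=\lceil\log N\rceil$ and $r_1:=(\log N)^{2\Gamma+3}$. Since $T\le C\log N$, the
$r_0$-th factorial moment of $|\eta|$ under $|\mu|$ is at most
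$b\{C(\log N)^{2\Gamma+1}\}^{r_0}$. If $|\eta|>r_1$, the corresponding falling
factorial is at least $|\eta|(r_1/2)^{r_0-1}$. Hence, for large~$N$,
\[
  \int_{|\eta|>r_1}|\eta|\,d|\mu|\ \le\ b/N,
\]
and these configurations contribute at most $4b/N$ to either norm.

For the others, expand the product. The term of degree $r\le r_1$ is $Y[f]/r!$,
where $|f|\le b(2\Gamma r)^{2\Gamma r}$. By Lemma~\ref{multilinear}
and~(\ref{weights}), its product with $S$ has norm at most
$b\{Cr_1^{2\Gamma+1}\lambda(s)^{-1/2}\}^r$. Since $\lambda(s)\ge M^{9/20}$, the two
bounds follow by summing over $r\ge1$ and $r\ge2$ respectively.
\ep

\section{From thinning to tilting}\label{tilting}

\noindent{\bf Proof of Proposition~\ref{key}.}\
Let $\iota$ be the point mass at the part of the record that is determined
by~$\GG$, excluding the points $(s_i,0)$. Then $\iota\prod_{i\in\CC}X_{s_i}$ equals
$\bR$ at $\theta=0$ and $\bQ$ at $\theta=1$. We bound its derivative in~$\theta$.

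Put $\nu_s:=Q_s-R_s$. Let $\Pi_{s,t}$ be the reduced Campbell kernel of
$P^\theta_s$, defined by
\[
  \int\sum_{(t,0)\in\eta}\varphi(t,\eta-\delta_{(t,0)})\,P_s^\theta(d\eta)
   =\int_s^T\!\!\int\varphi(t,\eta)\,\Pi_{s,t}(d\eta)\,dt .
\]
Its total mass is the intensity $m_s^\theta(t)$ of births under $P_s^\theta$, and
\[
  |m_s^\theta(t)-m_0(t-s)|\le\e_Nm_0(t-s).
\]
Its $r$-th factorial moment density is a section of the $(r+1)$-th density of
$P_s^\theta$. By (C2), therefore, $P_t^\theta$ and, for almost all~$t$,
$\Pi_{s,t}$ have size at most~$2$.

Thinning changes $\eta$ with probability at most $\e_N|\eta|$. Hence the $r$-th
factorial moment density of $|Q_s-P_s|$ is at most
$2\e_N\{r\sup\rho_r+(d+1)T\sup\rho_{r+1}\}$. Since also $|R_s-P_s|\le\e_NP_s$, the
measure $\nu_s$ has size at most $C\e_N\log N$.

Differentiating (\ref{X}) in $\theta$ gives
\begin{equation}\label{Xdot}
  \dot X_s=\iota_s\Bigl\{\nu_s(X)+\int_s^T\Pi_{s,t}(X)\,\dot X_t\,dt\Bigr\}.
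\end{equation}
To justify this, fix~$N$. Gronwall's inequality applied to (\ref{X}) shows that
$X_s$ is Lipschitz in~$\theta$, uniformly in~$s$. Since $|\eta|$ has bounded second
moment, the difference quotients with step~$\delta$ satisfy (\ref{Xdot}) up to an
error $O(\delta)$. Gronwall's inequality then shows that they converge in norm.

Because $\int e^{-\gamma a}m_0(a)\,da<1$, the following holds for large~$N$. If $y$
is a bounded, non-negative function on an interval ending at~$T$, then
\begin{equation}\label{volterra}
\begin{gathered}
  y(s)\le\frac b{\lambda(s)}+(1+\e_N)\int_s^Tm_0(t-s)y(t)\,dt\quad\mbox{for all }s\\
  \mbox{implies that}\quad y(s)\le Cb/\lambda(s)\quad\mbox{for all }s.
\end{gathered}
\end{equation}
Indeed, multiply by $\lambda(s)$ and take the supremum. In particular, taking
$b=2M$, we have $\|\dot X_s\|\le CM$. Lemma~\ref{factor} and $|\CC|\le Kn$ now give
\begin{equation}\label{reduce}
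  \|\bQ-\bR\|\ \le\ Kn\,\sup_\theta\sup_{t_0<s\le T}\|S^2\dot X_s\|+o(1).
\end{equation}
For $s\le t_1$ we have $\nu_s=0$, so that (\ref{Xdot}) gives
\[
  \|S^2\dot X_s\|\le R_0\sup_{t>t_1}\|S^2\dot X_t\|+C\int_s^{t_1}\|S^2\dot X_t\|\,dt .
\]
Since $t_1-t_0$ is constant, Gronwall's inequality allows us to restrict the
supremum in (\ref{reduce}) to $s>t_1$, at the cost of a constant factor.

We next show that, for $s>t_1$, only first moments matter. Let $\dot m_s$ be the
first moment density of~$\nu_s$. By the bounds on $\rho_1,\rho_2,\rho_3$ and the
inequality $|F-F^*|\le F^2/\log N$, for $s=T+y>t_1$ and $z=(t,j)$ with $y<t\le0$,
\begin{align}
  M^{1/2}\dot m_s(z+T)&=m(z-y)\bigl\{g(z)-M^{1/2}p(T+t)\bone\{j=0\}\bigr\}\nonumber\\
   &\qquad+\int\chi(z-y,z'-y)g(z')\,dz'+O(C_\phi/\log N).\label{mdot}
\end{align}
In particular, $|\dot m_s|\le C_\phi M^{-1/2}$. Define
$f_s:=\int_{[0,T-s]}\dot m_{s+a}\,U(da)$. Then
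\begin{equation}\label{f}
  f_s=\dot m_s+\int_s^Tm_0(t-s)f_t\,dt,\qquad
  |f_s|\le C_\phi M^{-1/2}e^{\a(\cdot-s)}\bone_{(s,T]},
\end{equation}
so that $\|S\,Y[f_s]\|\le C[f_s]\le C_\phi w(s)$.

Let $E_s:=\dot X_s-\iota_sY[f_s]$. By (\ref{Xdot}), (\ref{f}) and the identity
$\iota_tP_t^\theta(X)=1+Y_t$,
\[
  E_s=\iota_s\Bigl\{\int_s^T\Pi_{s,t}(X)E_t\,dt+e_1+e_2+e_3+e_4\Bigr\},
\]
where
\begin{align*}
  e_1&:=\nu_s(X)-Y[\dot m_s],\\
  e_2&:=\int_s^T\iota_t\,\{\Pi_{s,t}-m_s^\theta(t)P_t^\theta\}(X)\;Y[f_t]\,dt,\\
  e_3&:=\int_s^Tm_s^\theta(t)\,Y_t\,Y[f_t]\,dt,\\
  e_4&:=\int_s^T\{m_s^\theta(t)-m_0(t-s)\}\,Y[f_t]\,dt .
\end{align*}
Lemma~\ref{expansion} gives $\|Se_1\|\le N^{o(1)}M^{-1/2}/\lambda(s)$. In $e_2$, the
measure in braces has total mass zero and bounded size. Using one factor $S$ for
it and the other for $Y[f_t]$, we obtain
\[
  \|S^2e_2\|\le N^{o(1)}\lambda(s)^{-1/2}\int_s^Tw(t)\,dt\le N^{o(1)}\lambda(s)^{-1/2}w(s).
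\]
Lemma~\ref{multilinear} with $r=2$, together with (\ref{weights}) and~(\ref{f}),
gives $\|Se_3\|\le C_\phi\lambda(s)^{-1/2}w(s)$. Finally,
$\|Se_4\|\le C_\phi\e_Nw(s)$. Since $w\le1/\lambda$ and $\lambda\ge M^{9/20}$, the
four bounds add up to at most $M^{-1/5}/\lambda(s)$ for large~$N$. Thus
(\ref{volterra}) yields
\[
  \|S^2E_s\|\le CM^{-1/5}/\lambda(s)\le CM^{-13/20}=o(1/n),
\]
and hence
\begin{equation}\label{linear}
  \|S^2\dot X_s\|\le C[f_s]+o(1/n),\qquad t_1<s\le T .
\end{equation}

It remains to evaluate $[f_s]$. If $s>(t_0+T)/2$, then
$[f_s]\le C_\phi w(s)=o(1/n)$. Otherwise $T-s\to\infty$. In that case, put
$\tilde f_s(z):=M^{1/2}e^{-\a(T-s)}f_s(z+T)$. For fixed $z=(t,j)$ with $t\le0$,
\[
  \tilde f_s(z)=o(1)+\int_{s-T}^te^{\a y}\,\bigl\{e^{-\a(T+y-s)}u(T+y-s)\bigr\}\,
      M^{1/2}\dot m_{T+y}(z+T)\,dy .
\]
By (\ref{renewal}), (\ref{lln}), (\ref{mdot}), dominated convergence and the
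definition of~$\KK$,
\[
  \tilde f_s(z)\ \to\ \beta^{-1}e^{\a t/2}(\KK\phi-x\phi_0)(z).
\]
Also $|\tilde f_s(z)|\le C_\phi e^{\a t}$, by~(\ref{f}). Write $\|\cdot\|_{kj}$ for
the $L^2$ norm on $(I_k-T)\times\{j\}$. Dominated convergence, followed by
Cauchy--Schwarz, gives
\begin{align*}
  \frac{[f_s]}{w(s)}=\sum_{k,j}e^{\gamma kh/2}\|\tilde f_s\|_{kj}
   &\le C\sum_{k,j}e^{(\gamma-\a)kh/2}\|\KK\phi-x\phi_0\|_{kj}+o(1)\\
   &\le C\|\KK\phi-x\phi_0\|_\gamma+o(1).
\end{align*}
Since $w(s)\le C/n$, the proposition follows from (\ref{reduce})
and~(\ref{linear}).
\ep

\section{Local approximation}\label{localsec}

For statistical purposes, as Barbour and Utev~(2004) pointed out, it is the
likelihood ratio itself that matters. We now find its limit, and deduce
Theorem~\ref{main}. The change of measure defining~$\bR$ was chosen to be
essentially linear in the configuration. Its likelihood ratio can therefore be
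computed, asymptotically, without knowing the tree. Put
$\bar g(y):=\int m(z)g(z+y)\,dz$, and define
\[
  \Xi:=-M^{-1/2}\Bigl\{\sum_{z\in Z}g(z-T)-\sum_{(s,0)\in Z}\bar g(s-T)\Bigr\},
  \qquad \sigma_\phi^2:=\a\langle\phi,\KK\phi\rangle .
\]
The statistic $\Xi$ depends only on the record up to time~$T$. For $a>0$, and with
$\cal N$ standard normal, let
\[
  \Psi_a(\sigma):=\ex(e^{\sigma{\cal N}-\sigma^2/2}-a)^+,\qquad
  A_\phi:=\{\Xi>\log a+\sigma_\phi^2/2\}.
\]

\begin{lemma}\label{LAN}
The laws $\bR$ are contiguous to the laws~$\bP$. For each $a>0$, both
$\sup_A\{\bR(A)-a\bP(A)\}$ and $\bR(A_\phi)-a\bP(A_\phi)$ converge
to~$\Psi_a(\sigma_\phi)$.
\end{lemma}

\proof
List the individuals born in $(t_1,T]$ in order of birth. Let $\psi^{(l)}$ be the
value of $\psi_s(\eta)$ at the birth time and configuration of the $l$-th. On the
space of trees, the likelihood ratio of the tilted process to the branching process
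is $\Lambda:=\prod_l(1+\psi^{(l)})$, and $\ex\Lambda=1$.

In the branching process, the $\psi^{(l)}$ are martingale differences bounded
by~$\e_N$. By (C2), $\int F^4\,dP_s\le C_\phi$. Hence an individual born at $T+y$
has conditional variance $M^{-1}\{V(y)+o(1)\}$, uniformly in~$y$, where
$V(y):=\var\sum_{z\in\xi}g(z+y)$. The function $V$ is bounded and continuous,
because $m$ and $\chi$ are bounded and translation is continuous in~$L^1$. By
(\ref{lln}) and~(\ref{form}), the sum of the conditional variances converges in
probability to
\[
  \int_{-\infty}^0\a e^{\a y}V(y)\,dy=\sigma_\phi^2 .
\]
The martingale central limit theorem (Hall and Heyde 1980, Corollary~3.1) shows
that $\sum_l\psi^{(l)}$ converges in distribution to $\sigma_\phi{\cal N}$. Since
$\e_N\to0$, we also have $\sum_l(\psi^{(l)})^2\to\sigma_\phi^2$, and so
$\log\Lambda-\sum_l\psi^{(l)}\to-\sigma_\phi^2/2$, both in probability.

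Each point of $Z$ other than $(0,0)$ belongs to just one configuration. Thus, for
large~$N$, $\Xi$ is the sum of $-M^{-1/2}\{F(\eta)-\bar g(s-T)\}$ over all
individuals. For those born by time~$t_0$, the support of $g(\cdot-T)$ lies at ages
greater than~$a_N$, by~(\ref{T}). They therefore contribute $o(1)$, by (i), (iii)
and~(\ref{n}). The rest of the sum differs from $\sum_l\psi^{(l)}$ by a martingale
of variance at most $C_\phi\{n/M+(\log N)^{-2}\}$. Hence
$\log\Lambda-\Xi\to-\sigma_\phi^2/2$ in probability.

The limit in distribution of $\Lambda$ has mean~$1$, so the $\Lambda$ are uniformly
integrable. This gives contiguity, and also shows that both ends of
\[
  \ex\{(\Lambda-a)\bone_{A_\phi}\}\ \le\ \sup_A\{\bR(A)-a\bP(A)\}\ \le\ \ex(\Lambda-a)^+
\]
converge to $\Psi_a(\sigma_\phi)$.
\ep

We now return to the unconditional laws. Let $L^N$ be the density, with respect to
$\law(Z_M)$, of the absolutely continuous part of $\law(Z_M^N)$, evaluated
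at~$Z_M$.

\begin{theorem}\label{local}
Suppose that (C1)--(C3) hold, and that $\sigma(M_N,N)\to\sigma\in(0,\infty)$. Then
$L^N$ converges in distribution to a random variable $L$ with
\[
  \law(L)=q\,\delta_1+(1-q)\,\law(e^{\sigma{\cal N}-\sigma^2/2}).
\]
In particular, the laws of $Z^N_{M_N}$ and $Z_{M_N}$ are mutually contiguous.
\end{theorem}

\proof
We show that, for each $a>0$,
\begin{equation}\label{goal}
  D_N(a):=\sup_A\{\pr[Z_M^N\in A]-a\pr[Z_M\in A]\}\ \to\ q(1-a)^++(1-q)\Psi_a(\sigma).
\end{equation}
By (\ref{modified}), the epidemic can be replaced by the modified epidemic.

By Lemma~\ref{operator}, $x\KK^{-1}\phi_0$ can be approximated in
$\|\cdot\|_\gamma$ by bounded functions $\phi$ of bounded support. Along such an
approximation, $\|\KK\phi-x\phi_0\|_\gamma\to0$ and, by~(\ref{J}),
$\sigma_\phi^2\to Jx^2/3=\sigma^2$. Lemma~\ref{thinning}, Proposition~\ref{key} and
Lemma~\ref{LAN} thus have three consequences on~$G$. The laws $\bP^N$ are
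contiguous to the laws~$\bP$; we have
\[
  \sup_A\{\bP^N(A)-a\bP(A)\}\to\Psi_a(\sigma);
\]
and this limit is attained, to within any prescribed error, by the events $A_\phi$
for a fixed~$\phi$.

Apply these facts with $M$ replaced by $(1\pm\e)M$, writing $T_\pm$ for the
corresponding times and $\sigma_\pm:=(1\pm\e)^{3/2}\sigma$. By (\ref{lln}) and
contiguity, on~$G$, the $M$-th infection falls between $T_-$ and $T_+$ with
probability tending to~$1$, in both processes.

For the upper bound in~(\ref{goal}), condition on~$\GG$, which has the same law in
both processes. On $\{\CC=\emptyset\}$, the records coincide, and the conditional
difference is at most $(1-a)^+$. On~$G$, it is at most $\Psi_a(\sigma_+)+o(1)$.
Elsewhere it is at most~$1$.

For the lower bound, form $A_\phi$ using $(1-\e)M$ and~$T_-$, and take
\[
  A:=A_\phi\cap\{B(t_0)\ge\sqrt n,\ B(T_-)<M\},
\]
adjoining the event $\{B(t_0)<\sqrt n\}$ if $a<1$. This event is determined by the
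record up to the $M$-th infection. On~$G$, its conditional difference is
asymptotically as close to $\Psi_a(\sigma_-)$ as we wish. Since the total progeny
is finite on extinction, $\pr[\CC=\emptyset,\,B(t_0)\ge\sqrt n]\to0$, so the event
$\{\CC=\emptyset\}$ contributes $q(1-a)^++o(1)$. Elsewhere the conditional
difference is at least~$-a$. Letting $\e\to0$ and $K\to\infty$, and
using~(\ref{G}), proves~(\ref{goal}).

Now $1-D_N(a)=\ex\min\{L^N,a\}$, and $\ex L=1$. Hence (\ref{goal}) says that
\[
  \int_0^a\pr[L^N>y]\,dy\ \to\ \int_0^a\pr[L>y]\,dy\qquad\mbox{for all }a>0,
\]
which implies convergence in distribution. Since $L>0$ and $\ex L=1$, mutual
contiguity follows from Le~Cam's first lemma.
\ep

\noindent{\bf Proof of Theorem~\ref{main}.}\
The total variation distance is $D_N(1)$, and $\Psi_1(\sigma)=2\Phi(\sigma/2)-1$.
Thus (\ref{goal}) gives the stated limit whenever $\sigma(M_N,N)$ converges to a
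point of $(0,\infty)$. The distance is non-decreasing in~$M$. It is also at most
$1-q+o(1)$, uniformly in~$M$, because the probability that the branching process
dies out and some contact fails tends to zero. Since the limiting function is
continuous and increases from $0$ to $1-q$, the convergence is uniform in~$M$.
\ep

Thus, on the basis of the record, no test can detect the depletion of susceptibles
from $o(N^{2/3})$ infections. At order $N^{2/3}$, tests based on the linear
statistics~$\Xi$ come arbitrarily close to the best possible performance. In
contrast to the bounds of Barbour~(2007), our results do not give a rate of
convergence. They also concern a single type of infective, so that his model, with
its infinitely many types, is not a special case.

\end{document}
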